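# Limit cycles and phase portraits at regularised isolated codimension-2 discontinuity sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regularisation and blowup reduce the local study of a Coulomb-like codimension-2 discontinuity set to a planar layer problem. Cheesman, Kristiansen and Hogan classified its phase portraits in two of three cases. In the third, the dynamics depends on the regularisation function, and the classification was left open.

We complete it. For the standard regularisation $u/\sqrt{|u|^2+\varepsilon^2}$, we prove that the layer problem never has more than one limit cycle, and that the third case has exactly nine generic portraits up to time reversal. Over the whole class of regularisation functions, its generic portraits are two crossing portraits and four infinite families indexed by the number of limit cycles. All of them occur.

**AMS subject classifications.** 34A36, 34C07, 34E15

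## 1. Introduction

Spatial Coulomb friction and unit vector control lead to systems of the form

$$\dot u=A(z)\frac{u}{|u|}+f(u,z),\qquad \dot z=B(z)\frac{u}{|u|}+g(u,z),\qquad u=(x,y)\in\mathbb R^2,$$

which are discontinuous on the codimension-2 set $u=0$. Antali and Stépán [2] extended the Filippov framework to such sets. Cheesman, Kristiansen and Hogan [6] replaced $u/|u|$ by a smooth function $e_\Psi(u/\varepsilon)$ and blew up $u=\varepsilon=0$. In the scaling chart $z$ is frozen, and the fast dynamics is the layer problem

$$\dot u=Ae_\Psi(u)+f,\qquad e_\Psi(u)=\frac{u}{\sqrt{|u|^2+\Psi(|u|^2)}},\tag{1.1}$$

with constant $A$ and $f$. Its phase portrait decides which trajectories slide and which cross.

### 1.1. Limits of the existing classification

After a rotation, $A=\begin{pmatrix}a&-b\\ b&d\end{pmatrix}$. The classification in [6, §4.3] gives five generic portraits in Case I ($ad>0$) and three in Case II ($\det A<0$), none with a limit cycle. For

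$$\text{Case III:}\qquad ad<0<\det A,$$

an example in [6] shows that a change of $\Psi$ can destabilise the equilibrium and create a limit cycle. It is remarked there that portraits with at most one cycle could be listed using index theory. But index theory cannot bound the number of cycles, and we know of no bound for any $\Psi$.

We settle this question in both directions. For $\Psi\equiv1$ there is at most one limit cycle, whatever $A$ and $f$ are. Yet on an open set of $(A,f)$, every finite number of cycles is attained by some $\Psi$ uniformly close to $1$. These two facts lead to the full list of generic portraits in Case III.

For codimension-1 discontinuity sets, unboundedly many limit cycles were obtained by varying the regularisation function in [10] and, with non-monotone functions, in [11]. Those cycles are of canard type, whereas ours belong to the layer problem.

Our uniqueness proof uses a Liénard form, folded in the manner of Filippov [9], as in the classical theory [7, 14]. The idea of fitting a model to each half-orbit at every height, and transporting the fit along the half-orbit, comes from the recent work [12] on quintic Liénard systems; see also [3] for further criteria. The models in [12] are quadratic profiles for the classical Liénard equation. Our equation is not of that form, and we use a different, integrable family. We describe its half-orbits by an integral relation, in the spirit of [4, 5]. No theorem from these papers is needed below.

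### 1.2. Outline

In section 2 we give a normal form for Case III and study the equator of the blowup. In section 3 we prove uniqueness of the limit cycle for $\Psi\equiv1$ (Theorem 3.1). In section 4 we prescribe the number of cycles (Theorem 4.2) and classify the portraits (Theorem 4.3). Section 5 returns to the example of [6].

## 2. Preliminaries

As in [6], $\Psi$ is *admissible* if it is smooth, positive and nonincreasing on $[0,\infty)$, $\Psi(0)=1$, and $\Psi(1/s)$ extends smoothly to $s=0$. Then $e_\Psi=(e_1,e_2)$ is a diffeomorphism onto the open unit disc, with symmetric positive definite derivative [6, §2.2, §3.2].

When $A$ is invertible, put

$$p=-A^{-1}f,\qquad \tau=\operatorname{tr}A-p^{\mathsf T}Ap.$$

There is one equilibrium $O$ if $|p|<1$, and none otherwise. Multiplying (1.1) by $r=\sqrt{|u|^2+\Psi(|u|^2)}$ gives $\dot u=A(u-rp)$. The Jacobian of this field at $O$ has determinant of the sign of $\det A$, and trace $\tau-\Psi'(|O|^2)\,p^{\mathsf T}Ap$.

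### 2.1. A normal form for Case III

**Lemma 2.1.** *In Case III, an orthogonal change of $u$ and a positive rescaling of time bring (1.1) to the form*

$$\dot x=\alpha(e_1-p_1)-n(e_2-p_2),\qquad \dot y=e_1-p_1,\qquad n>1.\tag{2.1}$$

*Proof.* The symmetric part of $A$ has two null directions. Take a positively oriented orthonormal frame whose second vector is one of them. Then $A_{22}=0$, $A_{21}=b\pm\sqrt{-ad}$ and $A_{12}=-b\pm\sqrt{-ad}$. The two null directions give opposite signs, as reflection in an eigen-axis shows. Since $|b|>\sqrt{-ad}$, we can arrange that $A_{12}A_{21}<0$ and $|A_{12}|>|A_{21}|$. Replace $y$ by $-y$ if necessary and rescale time. ∎

In this form $\operatorname{tr}A=\alpha$ and $\tau=\alpha(1-p_1^2)+(n-1)p_1p_2$.

Let $|p|<1$. The curve $e_1=p_1$ is a graph over the $y$-axis. The flow crosses it leftwards above $O$ and rightwards below $O$. So every closed orbit meets it exactly twice and runs anticlockwise around $O$.

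With $n,p,\Psi$ fixed, the vector fields $\mathcal V_\alpha$ of (2.1) form a rotated family [8]:

$$\det(\mathcal V_{\alpha_1},\mathcal V_\alpha)=(\alpha_1-\alpha)(e_1-p_1)^2.\tag{2.2}$$

### 2.2. Entry chart: dynamics on the equator

Put $u=\hat e/\sigma$, where $\hat e=(\cos\theta,\sin\theta)$, and multiply the field by $|u|$. This gives the smooth system

$$\dot\sigma=-\sigma\lambda_\rho(\theta)+O(\sigma^3),\qquad \dot\theta=\Theta(\theta)+O(\sigma^2),$$

where $\lambda_\rho=\hat e\cdot A(\hat e-p)$ and $\Theta=\det(\hat e,A(\hat e-p))$ do not depend on $\Psi$. Thus (1.1) extends to a closed disc bounded by the *equator* $\sigma=0$.

The trigonometric polynomial $\Theta$ has at most four zeros, counted with multiplicity. At a zero, $A(\hat e-p)=\lambda_\rho\hat e$, so $\lambda_\rho\ne0$ unless $|p|=1$. We call the zero an *entry* if $\lambda_\rho<0$ and an *exit* if $\lambda_\rho>0$. Its eigenvalues are $-\lambda_\rho$ and $\Theta'$. A simple zero is therefore one of the following:

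- a source $Q_{\rm in}$;
- a saddle $S_{\rm in}$, whose interior separatrix is unstable;
- a saddle $S_{\rm out}$, whose interior separatrix is stable;
- a sink $Q_{\rm out}$.

We call a portrait *generic* if all equilibria and closed orbits in the closed disc are hyperbolic and no interior orbit joins two saddles. This excludes $|p|=1$.

For (2.1), with $w=\cos\theta$, we have $\Theta=\hat N(w)-\hat L(w)\sin\theta$, where

$$\hat N(w)=(n-1)(1-w^2)+1-p_1w,\qquad \hat L(w)=\alpha(w-p_1)+np_2.\tag{2.3}$$

At a zero of $\Theta$, $\lambda_\rho\sin\theta=w-p_1$.

**Lemma 2.2.** *Let $|p|<1$ and let the zeros of $\Theta$ be simple. Each maximal arc on which $\Theta<0$ joins a node and a saddle, which are both entries or both exits.*

*Proof.* We have $\Theta>0$ at the four points where $\sin\theta=0$ or $w=p_1$. So $(w-p_1)\sin\theta$ has constant sign on the closed arc. At its ends $\lambda_\rho$ has the same sign and $\Theta'$ has opposite signs. ∎

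The equator therefore has one of four *types*:

- **0:** there is no such arc, and the equator is an anticlockwise closed orbit;
- **2:** there is one such arc;
- **4:** there are two, both of entries or both of exits;
- **M** (mixed): there is one of each kind. The remaining arcs run anticlockwise, from $S_{\rm out}$ to $S_{\rm in}$ and from $Q_{\rm in}$ to $Q_{\rm out}$.

**Lemma 2.3.** *Let $|p|<1$. Suppose that at $\alpha=\alpha_1$ the zeros of $\Theta$ are simple, but the equator is a non-hyperbolic closed orbit or an interior orbit joins two saddles. For small $\alpha-\alpha_1>0$ this degeneracy is absent, and there is an orbit that tends to the equator in forward time and whose backward limit set lies in the interior.*

*Proof.* In type 0 the characteristic exponent of the equator is $-\Lambda$, where $\Lambda=\int_0^{2\pi}\lambda_\rho/\Theta\,d\theta$. Since $\partial_\alpha\Lambda=\int_0^{2\pi}(w-p_1)^2/\Theta^2\,d\theta>0$, the equator becomes hyperbolic and attracting.

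A connection requires type M. Let $\mathcal R$ be the closed region bounded by the connection and the arc from $S_{\rm out}$ to $S_{\rm in}$. By (2.2), for $\alpha>\alpha_1$ no interior orbit can leave $\mathcal R$ in backward time. Both saddles move anticlockwise, because $d\theta/d\alpha=\lambda_\rho\sin^2\theta/\Theta'>0$ there. So $S_{\rm out}$ moves into the open arc and $S_{\rm in}$ leaves $\mathcal R$.

The interior separatrix of $S_{\rm out}$ now lies in $\mathcal R$. If its backward limit set met the equator, it would contain one of the two arcs issuing from $S_{\rm out}$. Both arcs leave $\mathcal R$, so this is impossible. ∎

## 3. Scaling chart: uniqueness of the limit cycle

Throughout this section $\Psi\equiv1$.

**Theorem 3.1.** *Consider (1.1) with $\Psi\equiv1$.*

*(a) For every $A$ and $f$ there is at most one limit cycle, and it is hyperbolic.*

*(b) A limit cycle can exist only in Case III with $|p|<1$ and $\tau\operatorname{tr}A<0$. It is attracting if $\tau>0$ and repelling if $\tau<0$. In Case III there are no other closed orbits, unless $|p|<1$ and $\tau=\operatorname{tr}A=0$, when $O$ is a centre.*

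*(c) In (2.1), fix $n$ and $p$ with $|p|<1$ and $p_1p_2>0$, and put $\alpha_H=-(n-1)p_1p_2/(1-p_1^2)$. There is $\alpha_*\in(\alpha_H,0]$ such that the limit cycle exists precisely when $\alpha_H<\alpha<\alpha_*$.*

We first reduce to Case III. If $\det A=0$, some nonzero linear function of $u$ has constant derivative, so there is no closed orbit. Otherwise a closed orbit encloses an equilibrium of index $1$, so $|p|<1$ and $\det A>0$. If $ad\ge0$ and $(a,d)\neq(0,0)$, the divergence $a\,\partial_xe_1+d\,\partial_ye_2$ never vanishes. If $a=d=0$, the system is Hamiltonian and has no limit cycle.

So we consider (2.1) with $|p|<1$. The map $u\mapsto-u$ sends $p$ to $-p$. The map $(y,t)\mapsto(-y,-t)$ sends $(\alpha,p_2)$ to $(-\alpha,-p_2)$. We may therefore assume $p_1,p_2\ge0$. Then $\alpha_H\le0$, and $\tau\operatorname{tr}A<0$ means $\alpha_H<\alpha<0$.

### 3.1. Liénard form

Set

$$x=\cosh\eta\sinh\psi,\quad y=\sinh\eta,\quad w=\tanh\psi,\quad v=\tanh\eta.$$

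Then $e_1=w$ and $e_2=v/\cosh\psi$. After multiplication by $\cosh\eta\cosh^2\psi$, system (2.1) becomes

$$\dot\psi=N(F-v),\qquad \dot\eta=\gamma,\tag{3.1}$$

where, with (2.3),

$$\gamma=(w-p_1)\cosh^2\psi,\quad N=\hat N\cosh^2\psi>0,\quad L=\hat L\cosh\psi,\quad F=L/N.$$

With primes denoting $d/d\psi$, direct calculation gives

$$N'=2\gamma+p_1,\qquad L'N-p_1L=L\gamma+M,\tag{3.2}$$

where

$$M=n\hat M(w)\cosh\psi,\qquad \hat M(w)=\alpha(1-p_1w)+(n-1)p_2w.$$

Note that $\hat M(0)=\alpha$ and $\hat M(p_1)=\tau$.

Define $X$ by $X'/X=2\gamma/N$, with $X=1$ at $w=p_1$, and put $K=FX$. Since $\gamma/N\to\pm1$ as $\psi\to\pm\infty$, the function $X$ maps each of the sides $w\ge p_1$ and $w\le p_1$ homeomorphically onto $[1,\infty)$. So $K$ defines a right and a left *profile*, $K_r(X)$ and $K_l(X)$. On either side, orbits satisfy

$$\frac{dX}{d\eta}=2\big(K(X)-vX\big).\tag{3.3}$$

We also put

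$$Z=F\sqrt X,\qquad \Omega=\frac{d(K^2)}{dX},\qquad \nu=\frac{\Omega}{F^2X}.$$

**Lemma 3.2.** *Let $p_1,p_2>0$ and $\alpha_H\le\alpha\le0$. Then $F>0$, and $\hat M$ is increasing with a zero $w_0\in[0,p_1]$. Moreover:*

*(a) $Z$ decreases in $w$ for $w<w_0$ and increases for $w>w_0$, and $\nu<1$ for $w_0<w<p_1$.*

*(b) $K_r^2$ is strictly concave, and $K_l^2$ is strictly convex for $X\ge X(w_0)$.*

*(c) For all $X>1$, we have $K_r<K_l$ if $\alpha=\alpha_H$, and $K_r>K_l$ if $\alpha=0$.*

*Proof.* We have $\hat L(w)\ge\hat L(1)\ge p_2\big(n-(n-1)p_1/(1+p_1)\big)>0$. Also $\hat M(0)\le0\le\hat M(p_1)$, and $\hat M$ has positive slope.

(a) By (3.2),

$$\frac{Z'}Z=\frac{M}{LN},\qquad \nu=1+\frac{M}{L\gamma}.$$

(b) Differentiate $\Omega=Z^2\big(1+M/(L\gamma)\big)$ and use (3.2) again. This gives

$$\Omega'=Z^2\frac{M}{L\gamma}\left(\frac{M'}M-\frac{\gamma'}\gamma+\frac{L'}L-\frac{2p_1}N\right).$$

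The bracket equals

$$(1-w^2)\left(-\frac{p_1-w_0}{(w-w_0)(w-p_1)}+\frac{\alpha}{\hat L}-\frac{2p_1}{\hat N}\right).$$

For $w\notin[w_0,p_1]$ this is negative, while $M/(L\gamma)>0$. So $\Omega$ is strictly decreasing in $w$ there. Finally, $X$ increases with $w$ on the right and decreases on the left.

(c) If $\alpha=\alpha_H$, then $w_0=p_1$ and $\Omega$ is continuous across $w=p_1$. Hence $\Omega$ is smaller at every point on the right than at every point on the left. Integrate from $X=1$.

If $\alpha=0$, then $d\ln Z/dw=(n-1)w/\hat N(w)$. For $0<w<1$ we have $\hat N(w)<\hat N(-w)$, so $Z(w)>Z(-w)$. Also

$$\frac d{dw}\ln\frac{X(w)}{X(-w)}=-\frac{4np_1}{\hat N(w)\hat N(-w)}<0.$$

So if $w_l<p_1<w_r$ have the same value of $X$, then $w_r>|w_l|$. Hence $Z(w_r)>Z(|w_l|)\ge Z(w_l)$. ∎

### 3.2. Comparison of half-orbits

An *arch* of a continuous profile $K$ over the level $X_1$ is a solution of (3.3) on an interval $[\eta_-,\eta_+]$ that equals $X_1$ at the ends, exceeds $X_1$ in between, and satisfies

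$$v_-<K(X_1)/X_1<v_+,\qquad v_\pm=\tanh\eta_\pm.$$

A closed orbit consists of an arch of $K_r$ and an arch of $K_l$ over the level $1$, with the same ends. At a critical point of either arch, $X_{\eta\eta}=-2(1-v^2)X<0$. So each has a single summit $X^*$, and its part above any level $X_1\in[1,X^*)$ is again an arch.

**Lemma 3.3.** *Suppose that $K_1(X_1)=K_2(X_1)$, and that $K_1$ and $K_2$ have arches over $X_1$ with the same ends. Let $X^*$ be the maximum of the first arch. Then $K_1-K_2$ cannot have one strict sign throughout $(X_1,X^*]$.*

*Proof.* Suppose $K_1>K_2$; the other case follows by reversing the inequalities. Near either end, the arches solve $d\eta/dX=1/\big(2(K_i-vX)\big)$. The right-hand side is smooth in $\eta$ and is smaller for $i=1$. Hence the first arch lies above the second just after $\eta_-$, and below it just before $\eta_+$. At their first interior intersection, however, the first arch has the strictly larger slope by (3.3). This is a contradiction. ∎

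### 3.3. An integrable model

Let $F>0$ and $-1<v_-<F<v_+<1$. For $m>0$ put

$$D(s)=1-s^2+ms(s-F),\qquad \Phi=\int_{v_-}^{v_+}\frac{(s-F)\,ds}{(1-s^2)D(s)}.$$

We call $m$ a *fit* if $D>0$ on $[v_-,v_+]$ and $\Phi=0$. For a fit, let $\bar s$ be the mean of $s$ on $[v_-,v_+]$ with respect to $ds/D^2$, and set

$$I_0=\int_{v_-}^{v_+}\frac{ds}{D^2},\qquad \delta=F-\bar s,\qquad W=\frac{1-s^2}{D},\qquad \phi(s)=W(s)\frac{s-\bar s}{s-F}.$$

Differentiation under the integral gives $\Phi_F=-I_0$ and $m\Phi_m+\Phi=\int(s-F)D^{-2}ds$. So at a fit,

$$\Phi_F=-I_0,\qquad m\Phi_m=-\delta I_0.\tag{3.4}$$

Square brackets $[\,\cdot\,]$ will denote the value at the upper end minus the value at the lower end.

**Lemma 3.4.** *(a) If $m$ is a fit, the profile $K_m(X)=FX_1\sqrt{1+m(X/X_1-1)}$ has an arch over $X_1$ with ends $v_\pm$.*

*(b) If $m$ is a fit, then $\delta>0$ and $\phi(v_+)<\phi(v_-)$.*

*(c) If $[\cosh\eta-F\sinh\eta]>0$, there is a unique fit. It satisfies $m>1$ and depends smoothly on $(F,v_-,v_+)$.*

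*Proof.* Let

$$H(s)=\int_F^s\frac{(t-F)\,dt}{(1-t^2)D(t)}.$$

This function decreases to $0$ at $s=F$ and then increases. For a fit, $H(v_-)=H(v_+)=:H_1$.

(a) Put $Y=\cosh\eta\,\sqrt{1+m(X/X_1-1)}$ and recall that $y=\sinh\eta$. Equation (3.3) for $K_m$ becomes

$$\frac{dY}{dy}=mF-(m-1)\frac yY.$$

For $s\in[v_-,v_+]$ define

$$Y=(1-s^2)^{-1/2}e^{m(H_1-H(s))},\qquad y=sY.$$

Then $Y_s=\big(mF-(m-1)s\big)Y/D$ and $y_s=Y/D>0$, so this curve is a solution. The inequality $X>X_1$ is equivalent to $Y^2(1-s^2)>1$, which holds in the interior. At the ends $X=X_1$ and $v=s$.

(b) A calculation gives

$$\frac d{ds}\ln\big(We^{2mH}\big)=-\frac{mF}{D}<0.\tag{3.5}$$

For $0<\ell\le H_1$, let $s_-(\ell)<F<s_+(\ell)$ solve $H=\ell$. By (3.5), $W(s_+)<W(s_-)$. Therefore

$$-\delta I_0=\int W\,dH=\int_0^{H_1}\big(W(s_+)-W(s_-)\big)\,d\ell<0.$$

Thus $v_-<\bar s<F$. Now consider

$$E=\phi e^{2mH}=We^{2mH}\left(1+\frac{\delta}{s-F}\right).$$

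By (3.5), $E$ is positive and strictly decreasing on $[v_-,\bar s)$ and on $(F,v_+]$. It is nonpositive on $[\bar s,F)$. So for $\ell<H_1$ we have $E(s_+)>E(v_+)$ and $E(s_-)<E(v_-)$.

If $\phi(v_+)\ge\phi(v_-)$, it follows that $\phi(s_+)>\phi(s_-)$ for every $\ell<H_1$. This contradicts

$$\int_0^{H_1}\big(\phi(s_+)-\phi(s_-)\big)\,d\ell=\int_{v_-}^{v_+}\frac{s-\bar s}{D^2}\,ds=0.$$

(c) For $m=1$ we have $D=1-Fs>0$ and $\Phi=[\ln(\cosh\eta-F\sinh\eta)]>0$. Since $s(s-F)<0$ exactly on $(0,F)$, the values $m>0$ for which $D>0$ on $[v_-,v_+]$ form an interval $(0,m^*)$ with $1<m^*<\infty$. As $m\uparrow m^*$, $D$ acquires a zero in $(0,F)$, so $\Phi\to-\infty$. Hence there is a fit in $(1,m^*)$. By (b) and (3.4), $\Phi_m<0$ at every fit. This gives uniqueness and smoothness. ∎

### 3.4. Proof of Theorem 3.1

**Step 1: the range of $\alpha$.** The function $X$ does not depend on $\alpha$, and $\partial_\alpha K$ has the sign of $w-p_1$. So $K_r-K_l$ is strictly increasing in $\alpha$ at each level $X>1$. If $p_1p_2>0$, Lemmas 3.2(c) and 3.3 exclude closed orbits for $\alpha\le\alpha_H$ and for $\alpha\ge0$.

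If $p_1p_2=0$, then $K_r=K_l$ at $\alpha=0$, so closed orbits are excluded for $\alpha\ne0$. At $\alpha=0$ the system is reversible under reflection in a coordinate axis through $O$. Then $O$ is a centre and no closed orbit is isolated.

From now on $p_1,p_2>0$, $\alpha_H<\alpha<0$, and $\Gamma$ is a closed orbit. We show that $\Gamma$ is hyperbolic and attracting.

**Step 2: each arch of $\Gamma$ has a fit at every level.** By (3.3), $d(\sqrt X\cosh\eta)/dy=Z$. So for the part of an arch above the level $X_1\in[1,X^*)$, with $F=F(X_1)$,

$$\mathcal E(X_1):=\sqrt{X_1}\,[\cosh\eta-F\sinh\eta]=\int_{y_-}^{y_+}\big(Z-Z(X_1)\big)\,dy.$$

We use Lemma 3.2(a). On the right, $Z$ increases with $X$, so $\mathcal E>0$ at all levels. The same argument applies on the left at levels with $w\le w_0$. At the remaining left levels,

$$\frac{d\mathcal E}{dX_1}=-\frac{dZ}{dX}\,(y_+-y_-)>0.$$

Since $\mathcal E(1)$ is the same for both arches, $\mathcal E>0$ there too.

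Lemma 3.4(c) now gives a fit $m>1$ at every level of each arch. It is continuous down to $X_1=1$, where the two fits coincide.

**Step 3: at levels $X_1>1$, we have $\nu>m$ on the right and $\nu<m$ on the left.** At $X_1$, the function $K^2$ has slope $\nu F^2X_1$. The affine function $K_m^2$ has the same value there, and slope $mF^2X_1$.

If $\nu\le m$ on the right, strict concavity gives $K_r<K_m$ above $X_1$. This contradicts Lemmas 3.3 and 3.4(a). On the left, at levels with $w\le w_0$, strict convexity excludes $\nu\ge m$ in the same way. At the other left levels, $\nu<1<m$.

The same two lemmas give $mF^2X_1\le\max_{[X_1,X^*]}\Omega$. So $m$ stays bounded as $X_1\uparrow X^*$.

**Step 4: transport of the fit.** Label the levels by $G=\frac12\ln X_1$. Along an arch $dG/d\eta=F-v$, so

$$(\eta_\pm)_G=\frac1{F-v_\pm},\qquad (v_\pm)_G=\frac{1-v_\pm^2}{F-v_\pm},\qquad F_G=F(\nu-2).$$

Differentiate $\Phi=0$ with respect to $G$. Since $D_s=(m-2)F+2(m-1)(s-F)$, the endpoints contribute

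$$-[1/D]=\int_{v_-}^{v_+}\frac{D_s}{D^2}\,ds=\big((m-2)F-2(m-1)\delta\big)I_0.$$

Together with (3.4), this gives

$$\frac{m_G}{m}=-2(m-1)-\frac{F(\nu-m)}{\delta}.$$

Substitute this into $\big(D(v)\big)_G=D_sv_G-mvF_G+v(v-F)m_G$, at $v=v_\pm$. Using $1-v^2=WD$ and $mv(v-F)=(1-W)D$, we find

$$\big(\ln D(v_\pm)\big)_G=\frac{m_G}m-\frac{F_G}{v_\pm-F}+\frac{F(\nu-m)}{\delta}\,\phi(v_\pm).\tag{3.6}$$

Now define

$$J(G)=\int_{\eta_-}^{\eta_+}F_G\,d\eta,\qquad \mathcal Q=J-[\ln D],$$

where the integrand is evaluated along the arch. Then $J_G=-F_G\,[1/(v-F)]$, so (3.6) yields

$$\mathcal Q_G=\frac{F(\nu-m)}{\delta}\big(\phi(v_-)-\phi(v_+)\big).\tag{3.7}$$

By Lemma 3.4(b) and Step 3, $\mathcal Q_G>0$ on the right and $\mathcal Q_G<0$ on the left.

At the summit, $J\to0$. Since $m$ is bounded there, both values $D(v_\pm)$ tend to $1-F(X^*)^2>0$. So $\mathcal Q\to0$ at the summit. Also $\mathcal Q$ is continuous at $G=0$, because $F_G\,d\eta=NF'\,dt$ along the orbit. Hence

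$$\mathcal Q_r(0)<0<\mathcal Q_l(0).$$

**Step 5: the characteristic exponent.** The divergence of (3.1) is $(\ln N)^{\boldsymbol\cdot}+NF'$. The right arch is traversed with $\eta$ increasing and the left with $\eta$ decreasing. The term $[\ln D]$ is the same for both at $G=0$. So the integral of the divergence around $\Gamma$ is

$$\oint NF'\,dt=J_r(0)-J_l(0)=\mathcal Q_r(0)-\mathcal Q_l(0)<0.$$

Every closed orbit is therefore hyperbolic and attracting. Two of them would bound an annulus without equilibria. By the Poincaré–Bendixson theorem in backward time, this annulus would contain a non-attracting closed orbit. This proves (a) and (b).

**Step 6: proof of (c).** At $\alpha=\alpha_H$ the eigenvalues at $O$ are purely imaginary, and there is no closed orbit. Nearby orbits spiral inwards. Otherwise a small decrease of $\alpha$, which makes $O$ a sink, would create a closed orbit, contrary to Step 1. A small increase of $\alpha$ makes $O$ a source and so does create one.

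Suppose a cycle exists at $\alpha_1$. By (2.2), its interior is forward invariant for $\alpha_H<\alpha<\alpha_1$, and it contains the source $O$. So it contains a cycle. Finally, the set of $\alpha$ with a cycle is open, by hyperbolicity. ∎

## 4. Classification of Case III

We now allow any admissible $\Psi$. Portraits are counted up to topological equivalence and time reversal. For generic portraits, the equivalence class is determined by the arrangement and directions of the equilibria, closed orbits and separatrices [1].

### 4.1. The possible portraits

**Proposition 4.1.** *Consider a generic portrait in Case III.*

*(a) If $|p|<1$, the portrait is determined by the type $T\in\{0,2,4,\mathrm M\}$ of the equator and the finite number $k$ of interior closed orbits. We denote it by $(T,k)$.*

*(b) If $|p|>1$, it is one of two portraits, with two or four equilibria on the equator. Both occur for every $\Psi$.*

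*Proof.* (a) There is no graphic, since there is no interior saddle connection and an equator with equilibria contains a node. The hyperbolic closed orbits therefore cannot accumulate, and $k$ is finite. They are nested, rotate in the same sense and alternate in stability.

Let $\mathcal D$ be the closed disc bounded by the outermost one, or $\{O\}$ if $k=0$. Reversing time if necessary, assume that $\mathcal D$ is attracting. By the Poincaré–Bendixson theorem, the backward limit set of every interior orbit outside $\mathcal D$ is then an entry or the whole equator.

In type 0, all these orbits run from the equator to $\mathcal D$, and the equator rotates in the same sense as the cycles. In types 2 and 4, all equilibria on the equator must be entries, and all these orbits tend to $\mathcal D$.

In type M, the interior separatrix of $S_{\rm out}$ must come from $Q_{\rm in}$. It separates $S_{\rm in}$ from $Q_{\rm out}$. So the interior separatrix of $S_{\rm in}$ tends to $\mathcal D$, as do all interior orbits on that side outside $\mathcal D$. Those on the other side run from $Q_{\rm in}$ to $Q_{\rm out}$. By section 2, the cycles rotate in the sense of the arc from $S_{\rm out}$ to $S_{\rm in}$.

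In each type the arrangement is thus fixed, up to reflection.

(b) There is no interior equilibrium. The Poincaré–Hopf theorem on the doubled disc shows that the equator has two more nodes than saddles. Since the signs of $\Theta'$ alternate, there are two possibilities up to time reversal. Either there is a source and a sink, or there are two sources, a saddle $S_{\rm in}$ and a sink. In both cases all interior orbits end at the sink.

The first portrait occurs for fixed $A$ and large $|p|$. The second occurs in (2.1) for $p=(0,2)$ and large $|\alpha|$, since then $\Theta/\alpha$ is close to $-\sin\theta\cos\theta$. ∎

### 4.2. Prescribing the number of limit cycles

**Theorem 4.2.** *In Case III, suppose that $|p|<1$, that $\operatorname{tr}A<0<p^{\mathsf T}Ap$, and that the zeros of $\Theta$ are simple. Let $T$ be the type of the equator.*

*(a) For $\Psi\equiv1$ the portrait is generic and equals $(T,0)$.*

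*(b) For each $k\ge0$ there are admissible functions $\Psi$, arbitrarily close to $1$ in the uniform norm, for which the portrait is generic and equals $(T,k)$.*

*Proof.* (a) We have $\tau<0$. So $O$ is a hyperbolic sink and, by Theorem 3.1, there is no closed orbit. The same holds for nearby $\alpha$. The orbit provided by Lemma 2.3 would then have no possible backward limit set. So neither degeneracy of that lemma occurs.

(b) Rotate so that $p=(q,0)$ with $q>0$. In this frame $A_{11}>0$ and $\tau=(1-q^2)A_{11}+A_{22}<0$. For $\Psi\equiv1$ the equilibrium is $O_1=(qr_*,0)$, where $r_*=(1-q^2)^{-1/2}$.

Lemma A.1 gives a smooth nondecreasing function $\omega$, zero near $-\infty$ and constant near $+\infty$, for which

$$\begin{pmatrix}\dot\xi\\ \dot\zeta\end{pmatrix}=A\begin{pmatrix}(1-q^2)\xi+\omega(\xi)\\ \zeta\end{pmatrix}\tag{4.1}$$

has a single equilibrium and exactly $k$ closed orbits, all hyperbolic. For small $\mu>0$, the function

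$$\Psi_\mu(s)=1-\frac{2r_*\mu}{q}\,\omega\!\left(\frac{s-q^2r_*^2}{2qr_*\mu}\right)$$

is admissible. Put $u=O_1+\mu(\xi,\zeta)$. Then $r=r_*+\mu\big(q\xi-\omega(\xi)/q\big)+O(\mu^2)$. So in these variables, $\dot u=A(u-rp)$ converges to (4.1) in $C^1$ on compact sets.

Let $V(u-O_1)$ be a quadratic Lyapunov function for the linearisation at $O_1$ when $\Psi\equiv1$. Replacing $1$ by $\Psi_\mu$ changes the field by $O(\mu)$, uniformly. So there are $c,R>0$, independent of small $\mu$, such that $\dot V<0$ on $R\mu^2\le V\le c$. Enlarging $R$, we also have $\dot V<0$ for (4.1) on $V(\xi,\zeta)\ge R$.

On the ellipse $V(\xi,\zeta)\le R$, system (4.1) is structurally stable by the Andronov–Pontryagin criterion [13]. Hence the forward invariant set $\{V\le c\}$ contains a hyperbolic equilibrium and exactly $k$ closed orbits, all hyperbolic.

The compactified fields converge to the field for $\Psi\equiv1$ uniformly, and in $C^1$ near the equator. Suppose there were further closed orbits for a sequence $\mu\to0$. A subsequence would converge in the Hausdorff metric to a connected chain recurrent set of the portrait in (a), not containing $O_1$. That portrait is Morse–Smale, so this set is an equilibrium on the equator or, in type 0, the equator itself. These sets are hyperbolic, so they have fixed neighbourhoods containing no interior closed orbit for small $\mu$. This is a contradiction.

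Finally, in type M the interior separatrix of $S_{\rm in}$ enters $\{V<c\}$ when $\Psi\equiv1$, and so also for small $\mu$. There is therefore no saddle connection. ∎

### 4.3. The complete list

**Theorem 4.3.** *Up to topological equivalence and time reversal:*

*(a) The generic portraits of Case III, over all $A$, $f$ and admissible $\Psi$, are exactly the two portraits with $|p|>1$ and the portraits $(T,k)$ with $T\in\{0,2,4,\mathrm M\}$ and $k\ge0$.*

*(b) For $\Psi\equiv1$ exactly nine occur. They are the two portraits with $|p|>1$, the four portraits $(T,0)$, and $(0,1)$, $(2,1)$ and $(\mathrm M,1)$.*

*Proof.* Let $|p|<1$. On the upper and lower halves of the equator, $\Theta=\hat N(1\mp F)$, where $F=\sqrt{1-w^2}\,\hat L/\hat N$ as in section 3.1. So the arcs of Lemma 2.2 correspond to the components of $\{|F|>1\}$. They are entry arcs when $F\cdot(w-p_1)<0$. For $p_1=0$,

$$F=\frac{\alpha\sinh\psi+np_2\cosh\psi}{n+\sinh^2\psi}.$$

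(a) By Proposition 4.1 and Theorem 4.2, it suffices to realise each type with simple zeros and $\operatorname{tr}A<0<p^{\mathsf T}Ap$.

For $p=0$, $F$ has two nondegenerate extrema $\pm\alpha/(2\sqrt n)$. This gives type 0 for $-2\sqrt n<\alpha<0$ and type 4 for $\alpha<-2\sqrt n$. Taking $\alpha=-2\sqrt n$ and a small $p_2>0$ gives type 2.

For $\alpha=p_1=0$, $p_2>0$ and $n>2$, $F$ has a nondegenerate maximum on each side of $w=0$, of height $np_2/(2\sqrt{n-1})$. For $p_2$ close to $1$ this gives type M, which persists for small $\alpha<0$.

In each example, perturb $p$ so that $0<-p_1\ll p_2$. The type is unchanged, and $p^{\mathsf T}Ap=p_1\big(\alpha p_1-(n-1)p_2\big)>0$.

(b) Theorem 3.1 gives $k\le1$, and Theorem 4.2(a) gives the four portraits $(T,0)$.

Suppose that $(4,1)$ occurs. We may assume $p_1,p_2>0$ and $\alpha_H<\alpha<0$. Then $F>0$, and $\{F>1\}$ has two components on the same side of $p_1$. On the right this set is $\{K_r^2>X^2\}$, which is an interval by Lemma 3.2(b). So both components lie on the left, and $F$ has three critical points there.

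By (3.2), $F'=(M-L\gamma)/N^2$, which is positive at $w=p_1$. Since $F\to0$ as $w\to1$, there is a fourth critical point on the right. But $(M-L\gamma)/\cosh^3\psi$ is a nonzero polynomial in $w$ of degree at most three, a contradiction.

It remains to realise the other three portraits. Take $n>2$, a small $p_1>0$ and $\alpha=\alpha_H$. Then $F=p_2F_1$, where $F_1$ does not depend on $p_2$. By continuity from $p_1=0$, $F_1$ has one nondegenerate maximum on each side of $p_1$, and both exceed $F_1(p_1)=(1-p_1^2)^{-1/2}$. The left maximum is the higher, by Lemma 3.2(c).

So as $p_2$ increases through $(0,\sqrt{1-p_1^2})$, we meet types 0, 2 and M, each with simple zeros. In each case, increase $\alpha$ slightly. Theorem 3.1(c) gives a hyperbolic limit cycle, and by Lemma 2.3 we can choose $\alpha$ so that the portrait is generic. ∎

**Remark 4.4.** For a generic portrait with $\Psi\equiv1$ and $|p|<1$, the existence of the cycle is explicit outside type M. In type 0 it exists precisely when $\tau\Lambda<0$. In type 2 it exists precisely when $\tau\lambda_\rho<0$ at the equilibria on the equator. In type 4 it never exists.

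## 5. Example

The example in [6, §4.3.3] has $a=172$, $b=186$, $d=-200$ and $f=(-86,-93)$. Here

$$p=(\tfrac12,0),\qquad \operatorname{tr}A=-28,\qquad p^{\mathsf T}Ap=43.$$

Solving $A(\hat e-p)=\lambda\hat e$ with $|\hat e|=1$ leads to

$$(\lambda+14)^4-(98-86\lambda)^2-(93\lambda)^2=0.$$

The left-hand side is positive at $\lambda=0$ and negative at $\lambda=\pm14$. So there are two negative and two positive roots, and the equator is of type M with simple zeros.

By Theorem 4.2, the standard regularisation of this system has no limit cycle. Yet every portrait $(\mathrm M,k)$ occurs for this one nonsmooth system, with a suitable $\Psi$ arbitrarily close to $1$.

## 6. Discussion and conclusions

Together with Cases I and II of [6], Theorem 4.3 completes the generic classification of the layer problem (1.1). For the standard regularisation the list is finite, and Case III adds at most one limit cycle. For general regularisations there is no bound on the number of cycles, but the rest of the portrait has only four possible forms when the equilibrium exists.

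By [6, Proposition 4.2], the averaged slow flow on any of these cycles is the Filippov sliding vector field. So the regularisation can create arbitrarily many distinct fast oscillations, all of which slide at the same leading-order velocity.

Our results concern frozen $z$. We have not studied slow passage through the bifurcations between portraits. Nor do we have a formula for the parameter values at which the saddle connection occurs in type M.

## Appendix A. The local model in Theorem 4.2

**Lemma A.1.** *Let $0<q<1$, $\det A>0$, $A_{11}>0$ and $\tau=(1-q^2)A_{11}+A_{22}<0$. For each $k\ge0$ there is a smooth nondecreasing $\omega$, zero near $-\infty$ and constant near $+\infty$, such that (4.1) has a single equilibrium and exactly $k$ closed orbits, all hyperbolic.*

*Proof.* Write $\chi=(1-q^2)\xi+\omega$. Since $A_{11}A_{22}<0<\det A$, we have $A_{12}\neq0$. So (4.1) is equivalent to

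$$\ddot\xi-\beta(\xi)\dot\xi+(\det A)\chi(\xi)=0,\qquad \beta=A_{11}\chi'+A_{22}.$$

Any smooth even $\beta\ge\tau$ that equals $\tau$ for large $|\xi|$ determines an odd increasing $\chi$. A translation of $\xi$ then gives an $\omega$ of the required form. So it suffices to choose $\beta$.

Take $\beta=\beta_0+\kappa\beta_1$ with small $\kappa>0$, where both functions are smooth and even. Let $\beta_0=0$ for $|\xi|\le1$, $\tau<\beta_0<0$ for $1<|\xi|<2$, and $\beta_0=\tau$ for $|\xi|\ge2$. Let $\beta_1$ be supported in $[-\frac32,\frac32]$. On $[-1,1]$, let it be the even polynomial for which

$$\mathcal M(\varrho):=\int_0^{2\pi}\beta_1(\varrho\cos\theta)\sin^2\theta\,d\theta=-\prod_{j=1}^k(\varrho^2-\varrho_j^2),$$

where $0<\varrho_1<\dots<\varrho_k<1$. The equilibrium is hyperbolic, because $\beta(0)\ne0$.

The energy $\frac12\dot\xi^2+(\det A)\int_0^\xi\chi$ has derivative $\beta\dot\xi^2$. Label orbits by their starting point $(\xi,\dot\xi)=(\varrho,0)$, with $\varrho>0$.

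For $\kappa=0$, the orbits with $\varrho\le1$ are those of a harmonic oscillator. By LaSalle's principle, the disc that they fill attracts every bounded set. For small $\kappa$, system (4.1) is a uniformly bounded perturbation of a fixed stable linear system, so its closed orbits are uniformly bounded. It follows that they have $\varrho\le1+o(1)$ as $\kappa\to0$.

Fix a small $\epsilon>0$. For $|\varrho-1|\le\epsilon$ and small $\kappa$, the integral of $\beta_1\dot\xi^2$ over one turn is negative, since $\mathcal M(1)<0$. As $\beta_0\le0$, these orbits are not closed.

For $\varrho\le1-\epsilon$, the change of energy over one turn is $\kappa\varrho^2\big(C\mathcal M(\varrho)+O(\kappa)\big)$, with a constant $C>0$ and a remainder that is small in $C^1$. It has exactly $k$ positive zeros, all simple. ∎
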